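\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cr}{\operatorname{cr}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{An asymptotically optimal crossing lemma\\ for book drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a {\em $k$-page drawing} of a graph, the vertices are placed on a line and every edge is drawn in one of $k$ half-planes bounded by that line. Let $\nu_k(G)$ be the least number of crossings in such a drawing of a graph $G$ with $n$ vertices and $m$ edges. It has been known since 1996 that $\nu_k(G)\ge c\,m^3/(k^2n^2)$ when $m/n$ is large. We prove that the best constant $c$ tends to $2/3$ as $k$ grows, and we determine it within a factor $1+\frac1{2k}$ for every $k$. Earlier results give $c\ge 1/6$. The proof uses an explicit dual certificate for a maximum $k$-cut problem on the overlap graph of chords. For $2$-layer drawings we obtain the optimal constant, and also the asymptotically largest number of edges when each edge is crossed at most $\ell$ times. For a single page we place the constant between $64/(27\pi^2)>0.24$ and $1/4$. Finally, we show that for large $\ell$ the maximum edge density of outer $\ell$-planar graphs lies between $1.154\sqrt\ell$ and $1.363\sqrt\ell$, which improves both known bounds.
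\end{abstract}

\section{Introduction}

A {\em book} is a union of $k\ge1$ half-planes, called {\em pages}, that share a boundary line, called the {\em spine}. A {\em $k$-page drawing} of a graph has its vertices on the spine and each of its edges inside one page. Drawings without crossings were studied by Bernhart and Kainen~\cite{BK}, and in connection with circuit layout by Chung, Leighton and Rosenberg~\cite{CLR}. A graph with $n\ge3$ vertices that has such a drawing has at most $(k+1)n-3k$ edges~\cite{BK}. For denser graphs crossings are unavoidable, and the {\em $k$-page crossing number} $\nu_k(G)$ is their smallest possible number.

All graphs in this paper are simple. We write $n$ and $m$ for the numbers of vertices and edges.

\subsection{The crossing lemma for $k$-page drawings}

The crossing lemma of Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS} and Leighton~\cite{Leighton} says that a drawing in the plane with $m\ge4n$ has $\Omega(m^3/n^2)$ crossings. The best constant in the range $n\ll m\ll n^2$ is the midrange crossing constant of Pach, Spencer and T\'oth~\cite{PST}. Its value is not known; see~\cite{BuK,LS} for recent bounds.

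Shahrokhi, S\'ykora, Sz\'ekely and Vrt'o~\cite{SSSV96} proved the corresponding inequality for books:
\begin{equation}\label{eq:sssv}
\nu_k(G)\ge \frac{m^3}{37k^2n^2}-\frac{27kn}{37}.
\end{equation}
Our subject is the best constant in this inequality. Let $c_k$ be the supremum of the numbers $c$ such that
\[
\nu_k(G)\ge c\,\frac{m^3}{k^2n^2}
\]
for all graphs $G$ for which $m/n$ is sufficiently large in terms of $c$ and $k$.

\subsection{Structure of this paper}

Our main result is that, for every $k\ge 1$,
\[
\frac23\Bigl(\frac{k}{k+1}\Bigr)^2\;\le\; c_k\;\le\;\frac23\Bigl(\frac{k}{k+1}\Bigr)^2\Bigl(1+\frac1{2k}\Bigr).
\]
In particular $c_k\to 2/3$. We also settle the asymptotic crossing and density problems for $2$-layer drawings. We do not find the exact value of $c_k$ for any fixed $k$, although for $k=1$ our two bounds differ by about four percent.

Our formulation of the problem follows the work of De Klerk, Pasechnik and Salazar~\cite{DPS} on complete graphs. They view the assignment of edges to pages as a $k$-cut in the overlap graph of all chords, and they bound this cut by a dual solution that treats chords of equal length alike. Our certificate has a similar invariance, but it can be written down by hand, and it applies to all graphs and all vertex orders at once.

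Section~\ref{sec:known} reviews the known bounds. Section~\ref{sec:cut} contains the maximum $k$-cut formulation and the certificate. We derive our bounds for arbitrary drawings in Section~\ref{sec:lower}. In Section~\ref{sec:ladders} we describe drawings that nearly attain them, and we collect the conclusions. Section~\ref{sec:end} lists some open questions.

\section{Drawings of graphs with many edges: known bounds}\label{sec:known}

\subsection{$1$-page drawings}

A $1$-page drawing has the same crossings as a straight-line drawing with the vertices in convex position. The bound $c_1\ge1/27$ of~\cite{SSSV04} was raised to $20/243$ by Aichholzer et al.~\cite{Aich}, and to $8000/87723\approx0.091$ by Pfister~\cite{Pfister}.

Let $e_{k,\ell}(n)$ be the largest number of edges in a $k$-page drawing on $n$ vertices in which every edge is crossed at most $\ell$ times; see~\cite{Bekos} for recent work on book layouts with defects. For $k=1$ these graphs are called {\em outer $\ell$-planar}. \'Abrego et al.~\cite{Abrego} determined $e_{1,\ell}(n)$ for $\ell\le4$. For large $\ell$, and $n$ large in terms of $\ell$, the known bounds are
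\begin{equation}\label{eq:outer}
(1-o(1))\sqrt\ell\,n\le e_{1,\ell}(n)\le(\sqrt2+o(1))\sqrt\ell\,n .
\end{equation}
The lower bound is obtained by gluing complete graphs~\cite{Abrego}. The upper bound is due to Pfister~\cite{Pfister}, who asks for the gap to be closed.

\subsection{$k$-page drawings: lower and upper bounds}

The best lower bound on $c_k$ that we can extract from the literature follows from~\eqref{eq:outer}. A page with $m\gg n$ edges has an edge with at least $(\frac12-o(1))m^2/n^2$ crossings. Deleting such edges one at a time shows that the page has at least $(\frac16-o(1))m^3/n^2$ crossings. Summing over the pages and using convexity gives $c_k\ge1/6$.

In the other direction, the drawings of Bla\v{z}ek and Koman~\cite{BlK} and their extensions~\cite{SSSV96,DPS} show that $\nu_k(K_n)\le\frac{2}{k^2}(1-\frac1{2k})\binom n4+O(n^3)$. Hence
\begin{equation}\label{eq:old}
\frac16\le c_k\le\frac23\Bigl(1-\frac1{2k}\Bigr).
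\end{equation}

\subsection{$2$-layer drawings}

In a {\em $2$-layer drawing} of a bipartite graph, the two vertex classes lie on two parallel lines and the edges are straight. Equivalently, it is a $1$-page drawing in which one class precedes the other on the spine. Let $e^*_\ell(n)$ be the largest number of edges in such a drawing on $n$ vertices with at most $\ell$ crossings per edge.

Angelini, Da Lozzo, F\"orster and Schneck~\cite{Angelini} found tight bounds on $e^*_\ell(n)$ for $\ell\le5$, leaving open the case $\ell=6$ and the general case. They proved a crossing lemma for $2$-layer drawings with constant about $0.295$. For large $\ell$, their bounds on $e^*_\ell(n)$ are about $0.707\sqrt\ell\,n$ and $1.302\sqrt\ell\,n$.

\section{Formulating $\nu_k(G)$ as a maximum $k$-cut problem}\label{sec:cut}

Number the positions on the spine $1,\dots,n$. A {\em chord} is a pair $pq$ with $1\le p<q\le n$. It has {\em left end} $p$, {\em right end} $q$ and {\em length} $|pq|=q-p$. Two chords {\em overlap} if they can be written as $p'q$ and $pq'$ with $p'<p<q<q'$. Let $\Gamma_n$ be the graph whose vertices are the chords and whose edges are the overlapping pairs.

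For a set $H$ of chords, let $\Cr(H)$ be the number of edges of $\Gamma_n[H]$. Overlapping chords on one page must cross, and drawing all chords as semicircles produces no other crossings. Thus $\Cr(H)$ is the least number of crossings on a page with edge set $H$.

An ordering $\pi$ of the vertices of $G$ turns $E(G)$ into a set $E_\pi$ of chords. A distribution of the edges among the pages is then a partition of $E_\pi$ into $k$ sets. Therefore
\begin{equation}\label{eq:cut}
\nu_k(G)=\min_\pi\Bigl(\Cr(E_\pi)-\text{max-$k$-cut}\bigl(\Gamma_n[E_\pi]\bigr)\Bigr)
=\min\sum_{i=1}^k\Cr(H_i),
\end{equation}
where the last minimum is over all $\pi$ and all partitions $E_\pi=H_1\cup\dots\cup H_k$. This formulation is due to Buchheim and Zheng~\cite{BZ} for two pages. It is used in~\cite{DPS} for $K_n$ and any $k$.

\subsection{A product formula for one page}

Fix a set $H$ of chords. Let $R_p$ be the number of chords of $H$ with left end $p$, and let $L_q$ be the number with right end $q$. For every chord $pq$, whether or not it lies in $H$, put
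\[
a(pq)=|\{q'>q: pq'\in H\}|,\qquad b(pq)=|\{p'<p: p'q\in H\}|.
\]
Grouping the overlapping pairs according to their two middle vertices gives
\begin{equation}\label{eq:product}
\Cr(H)=\sum_{e}a(e)\,b(e),
\end{equation}
where $e$ ranges over all chords.

Define the {\em left rank} $\alpha(e)$ and the {\em right rank} $\beta(e)$ of a chord by
\[
\bigl(\alpha(e),\beta(e)\bigr)=
\begin{cases}
\bigl(a(e),\;b(e)\bigr)&\text{if }e\in H,\\
\bigl(a(e)+|e|-1,\;b(e)+|e|-1\bigr)&\text{if }e\notin H.
\end{cases}
\]

\begin{lemma}\label{lem:rank}
On the chords with left end $p$, the function $\alpha$ takes each of the values $0,1,\dots,n-p-1$ exactly once. On the chords with right end $q$, the function $\beta$ takes each of the values $0,1,\dots,q-2$ exactly once.
\end{lemma}

\begin{proof}
The chords of $H$ with left end $p$, from longest to shortest, have left ranks $0,1,\dots,R_p-1$. Let $e$ be the $i$th shortest chord with left end $p$ that is not in $H$. Among the chords with left end $p$ and length at most $|e|$, exactly $|e|-i$ lie in $H$. Hence $a(e)=R_p-(|e|-i)$, and $\alpha(e)=R_p+i-1$. The statement about $\beta$ follows by reversing the spine.
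\end{proof}

\subsection{A dual certificate for $\Gamma_n$}

We use the convention that $\binom z2=0$ for all integers $z<2$.

\begin{lemma}\label{lem:square}
For all integers $a,b\ge0$ and $t$,
\[
ab+\binom{t-a}2+\binom{t-b}2\ge\binom t2 .
\]
\end{lemma}

\begin{proof}
There are $\binom t2$ pairs $(i,j)$ of positive integers with $i+j\le t$. Of these, $\binom{t-a}2$ have $i>a$ and $\binom{t-b}2$ have $j>b$. At most $ab$ have neither property.
\end{proof}

\begin{proposition}\label{pro:cert}
Let $t\ge2$ be an integer, and give each chord $e$ the weight $w(e)=\binom{t+1-|e|}2$. Let $W$ be the total weight of all chords. Then $W\le\binom{t+1}3n$, and every set $H$ of chords satisfies
\[
\Cr(H)\ge\sum_{e\in H}\left(\binom t2-w(e)\right)-W.
\]
\end{proposition}

\begin{proof}
Put $\varphi(z)=\binom{t-z}2$, so that $w(e)=\varphi(|e|-1)$. There are fewer than $n$ chords of each length, and $\sum_{z\ge0}\varphi(z)=\binom{t+1}3$. This gives the bound on $W$.

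Apply Lemma~\ref{lem:square} to $a(e)$ and $b(e)$, with parameter $t$ if $e\in H$, and with parameter $t+1-|e|$ if $e\notin H$. We obtain
\begin{equation}\label{eq:cell}
a(e)b(e)+\varphi(\alpha(e))+\varphi(\beta(e))\ge
\begin{cases}
\binom t2&\text{if }e\in H,\\
w(e)&\text{if }e\notin H.
\end{cases}
\end{equation}
By Lemma~\ref{lem:rank}, the values of $\alpha(e)$ on the chords with a given left end are a permutation of the values of $|e|-1$. Hence $\sum_e\varphi(\alpha(e))=W$, and in the same way $\sum_e\varphi(\beta(e))=W$. Summing~\eqref{eq:cell} over all chords and using~\eqref{eq:product}, we get
\[
\Cr(H)+2W\ge\binom t2|H|+W-\sum_{e\in H}w(e).\qedhere
\]
\end{proof}

Some comments on Proposition~\ref{pro:cert}:
\begin{enumerate}
\item In~\cite{DPS} the dual of the Frieze--Jerrum semidefinite program~\cite{FJ} is averaged over the dihedral group, which leaves one diagonal variable for each cyclic length, and is then solved numerically. The weights $w(e)$ resemble these variables. They are invariant under translations of the spine rather than rotations, and we need no computation.
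\item For $a,b\le t$, the two sides of Lemma~\ref{lem:square} differ by $z(z-1)/2$, where $z=t-a-b$. Since $a(e)$ and $b(e)$ are linear in the indicator vector of $H$, this is a square rounded by integrality, as in the hypermetric inequalities for cuts~\cite{DL}. The square used at $e$ depends on whether $e\in H$. The certificate therefore has degree three, while the one in~\cite{DPS} has degree two.
\item Ranking the edges at each vertex and discarding the extreme ones is an old device for geometric graphs, usually credited to Perles; see~\cite{PA}. The additional step here is to rank the absent chords too. This is what produces $k+1$ rather than $2k$ in Theorem~\ref{thm:main}.
\end{enumerate}

\section{Bounds for arbitrary drawings}\label{sec:lower}

\subsection{$k$-page and $2$-layer drawings}

\begin{theorem}\label{thm:main}
For every graph $G$ and all integers $k\ge1$ and $t\ge2$,
\begin{equation}\label{eq:linear}
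\nu_k(G)\ge\binom t2m-(k+1)\binom{t+1}3n .
\end{equation}
Consequently, if $m\ge(k+1)n$, then
\begin{equation}\label{eq:cubic}
\nu_k(G)\ge\frac23\cdot\frac{(m-(k+1)n)^3}{(k+1)^2n^2}.
\end{equation}
Both statements hold for the number of crossings in a $2$-layer drawing if $k+1$ is replaced by $1$ throughout.
\end{theorem}

\begin{proof}
Let $H_1,\dots,H_k$ attain the minimum in~\eqref{eq:cut}. These sets are disjoint, so their weights add up to at most $W$. Proposition~\ref{pro:cert} now gives $\nu_k(G)\ge\binom t2m-W-kW$, which implies~\eqref{eq:linear}.

In a $2$-layer drawing $H$, no vertex is both a left end and a right end of edges. Sum~\eqref{eq:cell} over $e\in H$ only. By Lemma~\ref{lem:rank}, each vertex contributes at most $\binom{t+1}3$ to the terms involving $\varphi$. Hence $\Cr(H)\ge\binom t2m-\binom{t+1}3n$.

For the cubic bounds, let $K$ be $k+1$ or $1$, as appropriate. Put $y=2m/(Kn)\ge2$ and $t=\lfloor y\rfloor$. The linear bound equals $Kn\,\Lambda(y)$, where $\Lambda(y)=\frac y2\binom t2-\binom{t+1}3$. The affine function $\Lambda$ agrees with $\psi(y)=y(y-1)(y-2)/12$ at $t$ and at $t+1$, and $\psi$ is convex on $[1,\infty)$. Therefore $\Lambda(y)\ge\psi(y)\ge(y-2)^3/12$, as required.
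\end{proof}

For $t=2$, inequality~\eqref{eq:linear} is the Bernhart--Kainen bound without its constant term.

\subsection{$1$-page drawings}

For $k=1$, Theorem~\ref{thm:main} gives only $c_1\ge1/6$. We do better by estimating~\eqref{eq:product} separately on the chords of each length.

Write $z_+=\max(z,0)$, and let $H$ be a set of $m$ chords. Let $x_1\le\dots\le x_n$ be the numbers $(R_p-1)_+$ in increasing order, and let $y_1\ge\dots\ge y_n$ be the numbers $(L_q-1)_+$ in decreasing order. For real $i,j>0$, let $P(i,j)$ be the number of chords $e$ with $a(e)\ge i$ and $b(e)\ge j$. By~\eqref{eq:product},
\begin{equation}\label{eq:layer}
\Cr(H)=\int_0^\infty\!\!\int_0^\infty P(i,j)\,di\,dj .
\end{equation}

\begin{lemma}\label{lem:two}
For all real $i,j>0$,
\begin{align}
P(i,j)&\ge m-2n-\sum_{v=1}^n\bigl(\min(x_v,i)+\min(y_v,j)\bigr),\label{eq:long}\\
P(i,j)&\ge\sum_{v=1}^n\min(x_v-i,\;y_v-j)_+ .\label{eq:short}
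\end{align}
\end{lemma}

\begin{proof}
The number of chords of $H$ with left end $p$ and $a(e)<i$ is $\min(R_p,\lceil i\rceil)$, which is at most $1+\min((R_p-1)_+,i)$. A similar bound holds at right ends. All remaining chords of $H$ are counted by $P(i,j)$, and~\eqref{eq:long} follows.

For~\eqref{eq:short}, fix an integer $u\ge1$ and let
\[
X=\{p:R_p\ge i+u\},\qquad Y=\{q-u:L_q\ge j+u\}.
\]
Both sets lie in $\{1,\dots,n\}$. A chord $pq$ of length $u$ has $a(pq)\ge R_p-u$ and $b(pq)\ge L_q-u$. So $P(i,j)$ counts at least $|X\cap Y|\ge(|X|+|Y|-n)_+$ chords of length $u$.

The indices $v$ with $x_v\ge i+u-1$ form a final segment of $\{1,\dots,n\}$ of size $|X|$. Those with $y_v\ge j+u-1$ form an initial segment of size $|Y|$. Hence $(|X|+|Y|-n)_+$ is exactly the number of $v$ with $\min(x_v-i,y_v-j)\ge u-1$. Summing over $u\ge1$ gives~\eqref{eq:short}.
\end{proof}

For $x,y\ge0$ put
\[
Q(x,y)=\int_0^\infty\!\!\int_0^\infty\min(x-i,y-j)_+\,di\,dj=\int_0^{\min(x,y)}(x-u)(y-u)\,du .
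\]
Thus $Q$ is symmetric, and $Q(y+r,y)=ry^2/2+y^3/3$ for $r\ge0$.

\begin{theorem}\label{thm:one}
If $m\ge2n$, then
\[
\nu_1(G)\ge\frac{64}{27\pi^2}\cdot\frac{(m-2n)^3}{n^2}.
\]
\end{theorem}

\begin{proof}
Let $H$ be the edge set of an optimal $1$-page drawing, and let $\Omega$ be a region of finite area $|\Omega|$ in the positive quadrant. In~\eqref{eq:layer}, use~\eqref{eq:long} on $\Omega$ and~\eqref{eq:short} outside $\Omega$. Note that
\[
\min(x,i)+\min(y,j)+\min(x-i,y-j)_+\le\min(x+j,\,y+i).
\]
Indeed, equality holds if $i\le x$ and $j\le y$, and otherwise the third term on the left vanishes. We obtain
\begin{equation}\label{eq:omega}
\Cr(H)\ge|\Omega|(m-2n)-\sum_{v=1}^nF_\Omega(x_v,y_v),
\end{equation}
where
\[
F_\Omega(x,y)=\iint_\Omega\min(x+j,\,y+i)\,di\,dj-Q(x,y).
\]

We now construct a region $\Omega$ of area $1$ with $F_\Omega\le\pi/4$ everywhere. For $r\ge0$ let
\[
f(r)=\max_{y\ge0}\Bigl(y-\frac{ry^2}2-\frac{y^3}3\Bigr).
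\]
The maximum is attained at the positive root $\eta=\eta(r)$ of $\eta^2+r\eta=1$, which decreases from $1$ to $0$ as $r$ goes from $0$ to $\infty$. We have $f(0)=2/3$ and $f'(r)=-\eta^2/2$. Since $r=1/\eta-\eta$,
\[
\sigma(r):=f''(r)=-\eta\eta'=\frac{\eta^3}{1+\eta^2}.
\]
Let
\[
\Omega=\{(i,j):0<\min(i,j)<\sigma(|i-j|)\}.
\]
For $r\ge0$, the part of $\Omega$ with $i-j>r$ has area $\int_r^\infty\sigma=\eta(r)^2/2$. In particular $|\Omega|=1$.

Put $g(r)=\iint_\Omega\min(r+j,i)\,di\,dj$. Then $g'(r)$ is the area just computed, so $f+g$ is constant on $[0,\infty)$. Moreover,
\[
g(0)=\int_0^\infty\sigma(r)^2\,dr=\int_0^1\frac{\eta^4}{1+\eta^2}\,d\eta=\frac\pi4-\frac23 .
\]
Hence $f+g=\pi/4$. The function $F_\Omega$ is symmetric, and for $y,r\ge0$ we have
\[
F_\Omega(y+r,y)=y+g(r)-\frac{ry^2}2-\frac{y^3}3\le f(r)+g(r)=\frac\pi4 .
\]

Finally, for $z>0$ the region $z\Omega$ has area $z^2$, and $F_{z\Omega}(x,y)=z^3F_\Omega(x/z,y/z)$. Thus~\eqref{eq:omega} gives $\Cr(H)\ge z^2(m-2n)-\frac\pi4z^3n$. We may assume that $m>2n$, and the theorem follows on taking $z=8(m-2n)/(3\pi n)$.
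\end{proof}

\subsection{Drawings with few crossings per edge}

Let $H$ be a set of chords, each of which overlaps at most $\ell$ others. Let $U$ be the set of left ends of chords of $H$, let $V$ be the set of right ends, and put $M=|U|+|V|$. For any chord $e$, define
\[
S(e)=\begin{cases}a(e)+b(e)&\text{if $a(e)\ge1$ and $b(e)\ge1$,}\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:S}
The sum of $S(e)$ over all chords is at most $\ell M$.
\end{lemma}

\begin{proof}
A chord $pq$ with $a(pq)\ge1$ has $p\in U$. Fix $p\in U$, and let $pq'$ be the longest chord of $H$ with left end $p$. Then $a(pq)\ge1$ exactly when $q<q'$. The sum $\sum_{p<q<q'}b(pq)$ counts distinct chords of $H$ that overlap $pq'$, so it is at most $\ell$. Hence the terms $b(e)$ contribute at most $\ell|U|$. By symmetry, the terms $a(e)$ contribute at most $\ell|V|$.
\end{proof}

\begin{theorem}\label{thm:local}
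Let $\tau$ be a positive integer with $\ell\le\binom\tau2$. Then
\[
e^*_\ell(n)\le\frac{\tau+1}2\,n\qquad\text{and}\qquad e_{k,\ell}(n)\le\Bigl(\frac{k(\tau+1)}2+\tau\Bigr)n .
\]
\end{theorem}

\begin{proof}
Put $\gamma(0)=2\tau$, and $\gamma(z)=(\tau-z)_+$ for integers $z\ge1$. For $H$ as above, let
\[
T(e)=S(e)+\gamma(\alpha(e))+\gamma(\beta(e))\ge0.
\]
By Lemmas~\ref{lem:rank} and~\ref{lem:S},
\begin{equation}\label{eq:T}
\sum_{pq:\;p\in U,\;q\in V}T(pq)\le\left(\ell+2\tau+\binom\tau2\right)M\le\tau(\tau+1)M .
\end{equation}
Every $e\in H$ occurs in this sum and has $T(e)\ge2\tau$. This is clear if $a(e)=0$ or $b(e)=0$, and otherwise it follows from $z+\gamma(z)\ge\tau$. For a $2$-layer drawing we have $M\le n$, and the first bound follows.

Now take a $k$-page drawing and delete all edges of length at most $\tau$. There are fewer than $\tau n$ of them. Let $H$ be what remains of one page. It suffices to show that $|H|\le(\tau+1)n/2$.

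Let $1\le u\le\tau$. The sets $U$ and $\{q-u:q\in V\}$ lie in $\{1,\dots,n\}$. So at least $M-n$ chords $e=pq$ of length $u$ have $p\in U$ and $q\in V$. Such a chord is not in $H$, and it has $a(e)=R_p\ge1$ and $b(e)=L_q\ge1$. Thus
\[
T(e)=a(e)+\gamma(a(e)+u-1)+b(e)+\gamma(b(e)+u-1)\ge2(\tau-u+1).
\]
Summing over $u$, the left side of~\eqref{eq:T} is at least $2\tau|H|+\tau(\tau+1)(M-n)$. Therefore $2\tau|H|\le\tau(\tau+1)n$.
\end{proof}

For one page, Lemmas~\ref{lem:two} and~\ref{lem:S} together improve the upper bound in~\eqref{eq:outer}.

\begin{theorem}\label{thm:outer}
As $\ell\to\infty$, and uniformly in $n$,
\[
e_{1,\ell}(n)\le\bigl(\sqrt{128/69}+o(1)\bigr)\sqrt\ell\,n .
\]
\end{theorem}

\begin{proof}
Let $H$ have $m$ chords, each overlapping at most $\ell$ others. By Theorem~\ref{thm:local}, $m=O(\sqrt\ell\,n)$.

We first reduce all degrees to at most $D=\lceil\ell^{3/4}\rceil$ by the usual splitting of vertices. At a given vertex, list the edges going left from shortest to longest, followed by the edges going right from longest to shortest. Replace the vertex by consecutive copies, and give the edges to the copies from left to right in this order, $D$ at a time. This creates no new overlaps. In total it adds at most $2m/D=o(n)$ vertices. So we may assume that all degrees are at most $D$. We may also assume that $d:=m/n-1$ is at least $\sqrt\ell$.

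The sum of $a(e)+b(e)$ over $e\in H$ equals $\sum_p\binom{R_p}2+\sum_q\binom{L_q}2$. At most $2n$ chords of $H$ have $a(e)=0$ or $b(e)=0$, and each of them contributes at most $D$ to this sum. Lemma~\ref{lem:S} therefore gives
\begin{equation}\label{eq:second}
\sum_{v}\frac{x_v^2+y_v^2}2\le2(\ell+D)n .
\end{equation}
By~\eqref{eq:layer} and~\eqref{eq:short}, we also have
\begin{equation}\label{eq:third}
\sum_vQ(x_v,y_v)\le\Cr(H)\le\frac{\ell m}2 .
\end{equation}

Let $h>0$. For $x,y\ge0$, write $\mu=(x+y)/2$ and $\delta=|x-y|/2$. Then
\[
h\,\frac{x^2+y^2}2+Q(x,y)=h\mu^2+\frac{\mu^3}3-(\mu-h)\delta^2+\frac{2\delta^3}3 .
\]
Minimizing over $\delta\ge0$ shows that this is at least
\[
\Psi(\mu):=h\mu^2+\frac{\mu^3}3-\frac{(\mu-h)_+^3}3 .
\]
The function $\Psi$ is increasing and convex on $[0,\infty)$, and the average of $(x_v+y_v)/2$ is at least $d$. Take $h=3d/4$. Jensen's inequality, \eqref{eq:second} and~\eqref{eq:third} give
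\[
\frac{69}{64}\,d^3=\Psi(d)\le\frac{3d}2(\ell+D)+\frac{\ell(d+1)}2=(2+o(1))\,\ell d .
\]
Hence $d^2\le(128/69+o(1))\ell$.
\end{proof}

\section{Drawing ladders in $k$ pages: results and a conjecture}\label{sec:ladders}

\subsection{The ladder construction}

Let $k,t\ge1$ and $s\ge0$ be fixed integers, and let $n=2N$ be large. Place vertices on the spine in the order
\[
p_1,p_2,\dots,p_N,\;q_N,\dots,q_2,q_1 .
\]
The {\em ladder} $G(k,t,s)$ has two kinds of edges.
\begin{enumerate}
\item The {\em rungs} are the edges $p_iq_j$ whose {\em offset} $j-i$ lies in $\{1,\dots,kt\}$. For $1\le h\le k$, page $h$ receives the rungs with $(h-1)t<j-i\le ht$.
\item The {\em rails} are the edges $p_ip_j$ and $q_iq_j$ with $1\le j-i\le s$. Each rail is put on a uniformly random page, independently of the others.
\end{enumerate}
The ladder has $(kt/2+s)n-O(1)$ edges, where the implied constant depends on $k$, $t$ and $s$.

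The rungs on one page form $t$ consecutive parallel matchings. Such bands appear in the drawings of complete graphs in~\cite{BlK,SSSV96,DPS}, and in the $2$-layer drawings of~\cite{Angelini}. The gain over the earlier constructions comes from the rails.

\begin{proposition}\label{pro:ladder}
The ladders have the following properties.
\begin{enumerate}
\item[(a)] If $s=0$, each page is a $2$-layer drawing with at most $\frac n2\binom t3$ crossings, and with at most $\binom{t-1}2$ crossings on each edge.
\item[(b)] For $s\ge1$, we have $\nu_k(G(k,2s,s))\le\frac{(k+1)(2k+1)}{3k}\,s^3n$.
\item[(c)] For $s\ge1$, each edge in the drawing of $G(1,2s,s)$ is crossed at most $3s(s-1)$ times.
\end{enumerate}
\end{proposition}

\begin{proof}
Two rungs $p_iq_j$ and $p_{i'}q_{j'}$ overlap exactly when $(i-i')(j-j')<0$. So a rung overlaps at most $\delta-1$ rungs of any given offset that differs from its own by $\delta\ge1$. The rungs on one page thus have at most
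\[
N\sum_{\delta=1}^{t-1}(t-\delta)(\delta-1)=N\binom t3
\]
crossings. If $z$ of the offsets on a page are smaller than that of a given rung, then this rung crosses at most $\binom z2+\binom{t-1-z}2\le\binom{t-1}2$ rungs. This proves (a).

A rail of length $u$ passes over $u-1$ vertices, so it crosses at most $(u-1)t$ rungs, whichever page it is on. In total there are at most $nt\binom s2$ crossings between rails and rungs. A rail of length $u$ also overlaps at most $2(\min(u,u')-1)$ rails of length $u'$. The number of overlapping pairs of rails is therefore at most
\[
n\sum_{u,u'=1}^s\bigl(\min(u,u')-1\bigr)=n\sum_{z=1}^{s-1}z^2\le\frac{s^3n}3 .
\]
Each such pair shares a page with probability $1/k$. For $t=2s$, the expected number of crossings is thus at most $\bigl(\frac{2k}3+1+\frac1{3k}\bigr)s^3n$, and (b) follows.

Finally let $k=1$ and $t=2s$. A rail crosses at most $2s(s-1)$ rungs and at most $s(s-1)$ rails. A rung crosses at most $(2s-1)(s-1)$ rungs, and at most $\binom s2$ rails at each of its two ends. This proves (c).
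\end{proof}

\subsection{The constant $c_k$}

\begin{theorem}\label{thm:ck}
For every $k\ge1$,
\[
\frac{2k^2}{3(k+1)^2}\le c_k\le\frac{k(2k+1)}{3(k+1)^2},
\]
and so $\lim_{k\to\infty}c_k=2/3$. In particular, the factor $2/3$ in~\eqref{eq:cubic} cannot be replaced by a larger absolute constant. Moreover,
\[
\frac{64}{27\pi^2}\le c_1\le\frac14 .
\]
\end{theorem}

\begin{proof}
The lower bounds follow from Theorems~\ref{thm:main} and~\ref{thm:one}. For the ladder $G(k,2s,s)$ we have $m/n\to(k+1)s$ as $n\to\infty$. Since $s$ may be arbitrarily large, Proposition~\ref{pro:ladder}(b) gives the upper bounds.
\end{proof}

Table~\ref{tab:ck} compares these bounds with~\eqref{eq:old}.

\begin{table}[ht]
\begin{center}
{\footnotesize
\begin{tabular}{|c||c|c|c|c||c|}\hline
 & Previous & New & New & Previous & Quotient of\\
$k$ & lower bound & lower bound & upper bound & upper bound & new bounds\\\hline\hline
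1 & 0.1666 & 0.2401 & 0.2500 & 0.3334 & 0.96\\\hline
2 & 0.1666 & 0.2962 & 0.3704 & 0.5000 & 0.80\\\hline
3 & 0.1666 & 0.3750 & 0.4375 & 0.5556 & 0.85\\\hline
4 & 0.1666 & 0.4266 & 0.4800 & 0.5834 & 0.88\\\hline
5 & 0.1666 & 0.4629 & 0.5093 & 0.6000 & 0.90\\\hline
10 & 0.1666 & 0.5509 & 0.5786 & 0.6334 & 0.95\\\hline
20 & 0.1666 & 0.6046 & 0.6199 & 0.6500 & 0.97\\\hline
$\to\infty$ & $1/6$ & $2/3$ & $2/3$ & $2/3$ & $1$\\\hline
\end{tabular}
}
\caption{Bounds on $c_k$. Lower bounds and quotients are rounded down, and upper bounds are rounded up.}\label{tab:ck}
\end{center}
\end{table}

\subsection{$2$-layer drawings and edge densities: further results}

\begin{theorem}\label{thm:further}
The following statements hold.
\begin{enumerate}
\item[(a)] For each $t\ge2$, there are $2$-layer drawings with $n\to\infty$ that attain the bound $\binom t2m-\binom{t+1}3n$ of Theorem~\ref{thm:main} up to an additive constant depending on $t$. The best constant in the crossing lemma for $2$-layer drawings, as $m/n\to\infty$, is $2/3$.
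\item[(b)] For fixed $k$ and fixed $\ell=\binom\tau2$, where $\tau\ge1$,
\[
e^*_\ell(n)=\frac{\tau+1}2\,n-O(1),\qquad -O(1)\le e_{k,\ell}(n)-\frac{k(\tau+1)}2\,n\le\tau n .
\]
In particular $e^*_6(n)=\frac52n-O(1)$.
\item[(c)] For every $\ell$ and all sufficiently large $n$, we have $e^*_\ell(n)=\bigl(\sqrt{\ell/2}+O(1)\bigr)n$, with an absolute implied constant.
\item[(d)] If $\ell\to\infty$ and $n$ is sufficiently large in terms of $\ell$, then
\[
\frac2{\sqrt3}-o(1)\le\frac{e_{1,\ell}(n)}{\sqrt\ell\,n}\le\sqrt{\frac{128}{69}}+o(1).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For odd $n$ we add an isolated vertex to a ladder.

The ladder $G(1,t,0)$ has $tn/2-O(1)$ edges and at most $\frac n2\binom t3$ crossings. The first statement of (a) follows from the identity $\frac t2\binom t2-\binom{t+1}3=\frac12\binom t3$. The second follows from Theorem~\ref{thm:main} and the inequality $\frac12\binom t3\le\frac23(t/2)^3$.

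For (b), compare Theorem~\ref{thm:local} with Proposition~\ref{pro:ladder}(a), applied to $G(1,\tau+1,0)$ and $G(k,\tau+1,0)$. Statement (c) follows from (b), because $e^*_\ell(n)$ is nondecreasing in $\ell$.

The upper bound in (d) is Theorem~\ref{thm:outer}. For the lower bound take $s=\lfloor\sqrt{\ell/3}\rfloor$. By Proposition~\ref{pro:ladder}(c), the ladder $G(1,2s,s)$ is outer $\ell$-planar, and it has $2sn-O(s^2)$ edges.
\end{proof}

\'Abrego et al.~\cite{Abrego} expected that glued complete graphs are not the densest outer $\ell$-planar graphs for larger $\ell$. Since $2/\sqrt3>1.154$, statement (d) shows that they do not even give the right leading constant.

\subsection{A conjecture for one page}

The two bounds on $c_1$ are close, and we know of no drawing that asymptotically improves on the ladder $G(1,2s,s)$. This suggests the following.

\begin{conjecture}\label{con:one}
$c_1=1/4$.
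\end{conjecture}

\section{Concluding remarks and open questions}\label{sec:end}

Theorem~\ref{thm:main} holds for every order of the vertices on the spine, so it also applies to graphs whose best order is unknown. For complete bipartite graphs it gives
\[
\nu_k(K_{N,N})\ge\left(\frac2{3(k+1)^2}-o(1)\right)\binom N2^2\qquad(N\to\infty).
\]
The coefficients in the general lower and upper bounds recorded in~\cite{DPS2} are $1/\bigl(3(3\lceil k/2\rceil-1)^2\bigr)$ and $1/k^2$. For large $k$, the quotient of the lower and the upper bound thus rises from $4/27$ to $2/3$.

The exact value of $c_k$ remains open for each fixed $k$. If we write $c_k=\frac23k^2/(k+\theta_k)^2$, then Theorem~\ref{thm:ck} says that $\frac34-o(1)\le\theta_k\le1$. Does $\theta_k$ converge, and what is its limit?

Finally, is $2/\sqrt3$ the correct constant in Theorem~\ref{thm:further}(d)? If it were an upper bound as well, then repeatedly deleting a most crossed edge would prove Conjecture~\ref{con:one}.

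\begin{thebibliography}{99}

\bibitem{Abrego} B.~M.~\'Abrego, J.~Dandurand, S.~Fern\'andez-Merchant, E.~Lagoda and Y.~Sapozhnikov. Book crossing numbers of the complete graph and small local convex crossing numbers. arXiv:1607.00131.

\bibitem{Aich} O.~Aichholzer, J.~Obenaus, J.~Orthaber, R.~Paul, P.~Schnider, R.~Steiner, T.~Taubner and B.~Vogtenhuber. Edge partitions of complete geometric graphs (Part 2). arXiv:2112.08456.

\bibitem{ACNS} M.~Ajtai, V.~Chv\'atal, M.~Newborn and E.~Szemer\'edi. Crossing-free subgraphs. {\em Ann. Discrete Math.} 12 (1982), 9--12.

\bibitem{Angelini} P.~Angelini, G.~Da Lozzo, H.~F\"orster and T.~Schneck. $2$-layer $k$-planar graphs: density, crossing lemma, relationships, and pathwidth. arXiv:2008.09329.

\bibitem{Bekos} M.~A.~Bekos, C.~Binucci, E.~Di Giacomo, W.~Didimo, L.~Grilli, M.~E.~Pavlidi, A.~Tappini and A.~Weinberger. Stack and queue layouts with defects. arXiv:2607.19968.

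\bibitem{BK} F.~Bernhart and P.~C.~Kainen. The book thickness of a graph. {\em J. Combin. Theory Ser. B} 27 (1979), 320--331.

\bibitem{BlK} J.~Bla\v{z}ek and M.~Koman. A minimal problem concerning complete plane graphs. In {\em Theory of Graphs and its Applications}, Czechoslovak Academy of Sciences, 1964, 113--117.

\bibitem{BZ} C.~Buchheim and L.~Zheng. Fixed linear crossing minimization by reduction to the maximum cut problem. In {\em COCOON 2006}, Lecture Notes in Comput. Sci. 4112, 507--516.

\bibitem{BuK} A.~B\"ungener and M.~Kaufmann. Improving the crossing lemma by characterizing dense 2-planar and 3-planar graphs. arXiv:2409.01733.

\bibitem{CLR} F.~R.~K.~Chung, F.~T.~Leighton and A.~L.~Rosenberg. Embedding graphs in books: a layout problem with applications to VLSI design. {\em SIAM J. Algebraic Discrete Methods} 8 (1987), 33--58.

\bibitem{DL} M.~Deza and M.~Laurent. {\em Geometry of Cuts and Metrics}. Springer, 1997.

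\bibitem{FJ} A.~Frieze and M.~Jerrum. Improved approximation algorithms for MAX $k$-CUT and MAX BISECTION. {\em Algorithmica} 18 (1997), 67--81.

\bibitem{DPS} E.~de Klerk, D.~V.~Pasechnik and G.~Salazar. Improved lower bounds on book crossing numbers of complete graphs. arXiv:1207.5701.

\bibitem{DPS2} E.~de Klerk, D.~V.~Pasechnik and G.~Salazar. Book drawings of complete bipartite graphs. {\em Discrete Appl. Math.} 167 (2014), 80--93.

\bibitem{Leighton} F.~T.~Leighton. {\em Complexity Issues in VLSI}. MIT Press, 1983.

\bibitem{LS} S.~Lepsveridze and O.~Sol\'e-Pi. On the geodesic midrange crossing constant. arXiv:2605.16700.

\bibitem{PA} J.~Pach and P.~K.~Agarwal. {\em Combinatorial Geometry}. Wiley, 1995.

\bibitem{PST} J.~Pach, J.~Spencer and G.~T\'oth. New bounds on crossing numbers. {\em Discrete Comput. Geom.} 24 (2000), 623--644.

\bibitem{Pfister} M.~Pfister. On the maximum number of edges of outer $k$-planar graphs. arXiv:2505.24490.

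\bibitem{SSSV96} F.~Shahrokhi, O.~S\'ykora, L.~A.~Sz\'ekely and I.~Vrt'o. The book crossing number of a graph. {\em J. Graph Theory} 21 (1996), 413--424.

\bibitem{SSSV04} F.~Shahrokhi, O.~S\'ykora, L.~A.~Sz\'ekely and I.~Vrt'o. The gap between crossing numbers and convex crossing numbers. In {\em Towards a Theory of Geometric Graphs}, Contemp. Math. 342, Amer. Math. Soc., 2004, 249--258.

\end{thebibliography}

\end{document}
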